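# Information-Theoretic Throughput-Delay Trade-off in Ad Hoc Wireless Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multihop and hierarchical cooperation both deliver an aggregate throughput $T$ with a delay $D$ of order $T$, up to logarithmic factors. These results describe particular architectures and leave open what delay the channel itself imposes. We prove lower bounds on delay that hold for every communication scheme, and we match them in two settings. In a dense network of $n$ nodes with unknown fading, or with no fading, the law $D=T$ of El Gamal et al. is optimal up to polylogarithmic factors for throughputs up to $\sqrt n$. In an extended network with known random phases and path loss exponent $\alpha\ge4$, the largest throughput at delay $D\le\sqrt n$ is $n^{2-\alpha/2}D^{\alpha-3}$, up to a polylogarithmic factor for $\alpha>4$ and a factor $n^{o(1)}$ for $\alpha=4$. It is attained by a hierarchical beamforming scheme. Dense networks with known random phases remain open.

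## I. Introduction

The scaling theory of wireless networks began with Gupta and Kumar [1], who showed that $n$ randomly placed nodes can sustain an aggregate throughput of about $\sqrt n$ by relaying packets over short hops. El Gamal, Mammen, Prabhakar and Shah [2] determined the cost in delay: among multihop schemes, throughput $T$ requires and allows a delay of order $T$. Hierarchical cooperation [3] later raised the throughput of dense networks to $n^{1-\epsilon}$. Özgür and Lévêque [4] reorganized that scheme so that its delay is $T(\log n)^2$, which continues the line $D=T$ almost up to $T=n$.

For throughput alone, cut-set bounds tell us when such schemes are optimal [3], [5], [6]. To our knowledge there is no counterpart for delay. The converse in [2] counts hops and assumes that packets are forwarded and interference is avoided, and [4] proves achievability only. The history of throughput is a reason for caution, since a limit that held for multihop disappeared once cooperation was allowed. The question studied here is whether a trade-off between throughput and delay survives arbitrary coding and cooperation, and what the optimal trade-off is.

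The basic idea is to let the cut move. A fixed cut cannot detect delay, because short links carry much information across it. Suppose instead that the cut crosses the network in about $D$ slots. A bit that starts behind the cut and arrives ahead of it must overtake it, and only links longer than one step of the cut can help. The throughput at delay $D$ is therefore limited by what can cross a gap whose width is a fraction $1/D$ of the network.

We evaluate this limit in two settings. In a dense network with unknown fading, the statistics of the signals beyond the gap vary smoothly with position and have a description of about $D$ bits, whatever the transmitters do. This shows that $D=T$ is a property of the channel. In an extended network, the limit is the power that can cross the gap. We attain it for $\alpha\ge4$ with a scheme that forms a large transmit array from a single node in very few slots. Multihop is known to be throughput-optimal in this regime, but lengthening its hops to reduce the delay to $D$ falls short of the optimum by a factor $n/D^2$.

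Several ideas come from earlier work. Moving cuts originate in lower bounds for distributed computing [8], [9], and Haeupler, Wajc and Zuzic [10] formalized them to bound completion times in wired networks. Here they are adapted to noisy interfering signals, average delay and average power. The use of a random matrix norm to bound power transfer follows [3]. The smoothness of far fields underlies the multipole method [11] and the throughput bound of [6], and bounding information through an auxiliary output law is the duality method of [12]. Beamforming with growing clusters appears in [13] and [14], for line-of-sight channels. The first of these concerns throughput and the second the delivery time of a single message.

Our bounds do not settle the precise setting of [4], a dense network whose random phases are known everywhere. That knowledge cannot be ignored: in related models it lets relays serve polynomially many pairs at once over two hops [15].

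## II. Setting and Main Results

The $n$ nodes are independent and uniform in a square of side $s$. The network is *dense* if $s=1$ and *extended* if $s=\sqrt n$. Sources are matched to destinations by a permutation without fixed points, chosen independently of the positions. Node $i$ receives in slot $m$
$$
Y_i[m]=\sum_{k\ne i}r_{ik}^{-\alpha/2}\,G_{ik}[m]\,X_k[m]+Z_i[m].
$$
Here $r_{ik}$ is the distance between the nodes, $\alpha\ge2$, and the noise is i.i.d. $\mathcal{CN}(0,N_0)$. The fading processes of different ordered pairs are independent. We consider three models.

* **(K) Known phases.** $G_{ik}[m]=e^{\mathrm j\theta_{ik}[m]}$ with $\theta_{ik}[m]$ uniform. The dependence over time is arbitrary, and all phases are known to all nodes in advance. This includes the model of [3], [4].
* **(U) Unknown phases.** The phases are uniform, independent from slot to slot, and not revealed. We put $L=1$.
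* **(R) Unknown Rician block fading.** $G_{ik}[m]=\sqrt\kappa\,e^{2\pi\mathrm j r_{ik}/\lambda}+\sqrt{1-\kappa}\,V_{ik}[m]$, with $\kappa\in[0,1]$ and a fixed wavelength $\lambda\in(0,\infty]$. The variables $V_{ik}[m]\sim\mathcal{CN}(0,1)$ are constant over blocks of $L\le n$ slots, independent between blocks, and not revealed.

Nodes may estimate the channel and feed back their estimates in any way. Model (R) with $\kappa=0$ is Rayleigh fading. With $\kappa=1$ and $L=1$ it is a known channel without fading, and $\lambda=\infty$ then gives pure path loss.

All nodes share side information $S$, consisting of the positions, the pairing, a random seed and, in model (K), the phases.

**Definition II.1 (Schemes).** A scheme runs for any number $N$ of slots. Each source has $B$ independent uniform bits, independent of $S$, the fading and the noise. Each bit $b$ has a *release time* $t_b\in\{0,\dots,N-1\}$, which is a function of $S$.

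The *state* of node $k$ at the end of slot $m$ consists of $S$, the outputs $Y_k[1],\dots,Y_k[m]$, and its own bits with release time at most $m$. The input $X_k[m+1]$ is any function of this state, subject to $\sum_m\mathbb E|X_k[m]|^2\le NP$. The destination of $b$ announces an estimate at the end of some slot $t'_b\in(t_b,N]$. Both the decision to announce and the estimate are functions of its state.

The *throughput* is $T=nB/N$, and the *delay* is the average of $\mathbb E[t'_b-t_b]$ over all bits. The scheme is *reliable* if its average bit error probability is at most $1/20$.

Expectations are taken for fixed positions and pairing. As in [2], [4], the clock starts when a bit may first affect a transmission. Waiting at the source is not counted, and counting it could only increase the delay.

Let $T^*(D)$ be the supremum of the throughputs of reliable schemes with delay at most $D$. Logarithms are to base 2, $n$ is large, and "w.h.p." refers to the positions. The letter $K$ denotes constants that may change from line to line. They depend only on $\alpha$, $N_0$, $\lambda$ and, in dense networks, $P$.

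The main results are the following two theorems.

**Theorem II.1 (Dense networks).** In models (U) and (R), w.h.p.,
$$
T^*(D)\le K\,L\,D\,(\log n)^4\qquad\text{for }1\le D\le n .
$$
If $L$ is fixed, there is a constant $K_L$ such that, w.h.p.,
$$
T^*(D)\ge\frac{D}{K_L(\log n)^4}\qquad\text{for }K_L(\log n)^2\le D\le\sqrt n .
$$

**Theorem II.2 (Extended networks).** Consider model (K), and let $P\ge1$, possibly depending on $n$. If $\alpha>3$, then w.h.p.
$$
T^*(D)\le K\,P\,n^{2-\alpha/2}D^{\alpha-3}(\log n)^2\qquad\text{for }1\le D\le\sqrt n .
$$
Put $\varphi=(\log n)^K$ if $\alpha>4$, and $\varphi=2^{K\sqrt{\log n}}$ if $\alpha=4$. For $\alpha\ge4$, w.h.p.,
$$
T^*(D)\ge\frac1\varphi\min\bigl\{D,\;P\,n^{2-\alpha/2}D^{\alpha-3}\bigr\}\qquad\text{for }\varphi\le D\le\sqrt n .
$$

For fixed $P$ and $\alpha\ge4$, the second term in the minimum is at most $PD$, so the bounds match:
$$
T^*(n^d)=n^{\,2-\alpha/2+(\alpha-3)d+o(1)},\qquad 0<d\le\tfrac12 .
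$$
At $d=1/2$ this reaches the capacity exponent $1/2$ found in [3]. For fixed $P$ and every $\alpha>3$, the upper bound also shows that throughput $n^{1/2-o(1)}$ forces delay at least $n^{1/2-o(1)}$. Letting $P$ grow gives the intermediate regimes of [7], where for $\alpha\ge4$ the upper bound remains tight as long as it does not exceed $D$.

For comparison, a hop of length $\ell=\sqrt n/D$ between two single nodes costs energy of order $\ell^\alpha$. A total power of order $n$ then supports a throughput of order $n^{1-\alpha/2}D^{\alpha-1}$, which is smaller than the optimum by the factor $n/D^2$.

## III. A Cut-Set Bound with a Moving Cut

Fix a reliable scheme with delay at most $D$, and set
$$
\Delta=\lceil20D\rceil,\qquad v=\frac{s}{16\Delta}.
$$
Let $x_k\in[0,s]$ be the horizontal coordinate of node $k$. A pair is *long* if its destination lies at least $s/8$ to the right of its source. Each pair is long with probability $49/128$ and shares a node with at most two other pairs. By Chebyshev's inequality, w.h.p. at least $n/3$ pairs are long.

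For each integer $u$, *sweep $u$* is the cut whose position in slot $m$ is $(m-u)v$. Suppressing $u$ in the notation, define
$$
\mathcal R_m=\{k:x_k\ge(m-u)v\},\qquad O_m=(Y_i[m])_{i\in\mathcal R_m},\qquad O=(O_1,\dots,O_N).
$$
The sets $\mathcal R_m$ decrease with $m$. A bit $b$ of a long pair is *caught* by the sweep if its source is outside $\mathcal R_{t_b}$ and its destination is inside $\mathcal R_{t_b+\Delta}$. Let $W$ denote the caught bits, let $C$ consist of $S$ and all other bits, and put
$$
I_u=I(W;O\mid C).
$$

**Lemma III.1.**

(a) If $k\in\mathcal R_m$, the state of $k$ at the end of slot $m$ is a function of $C,O_1,\dots,O_m$. In particular, for $k\in\mathcal R_{m-1}$, the inputs $X_k[1],\dots,X_k[m]$ are functions of $C,O_1,\dots,O_{m-1}$.

(b) If at least $n/3$ pairs are long, then
$$
T\le\frac{30}{N\Delta}\sum_u I_u. \tag{1}
$$

*Proof of Lemma III.1:* If $k\in\mathcal R_m$, then $k\in\mathcal R_{m'}$ for all $m'\le m$. Its outputs up to slot $m$ are therefore observed, and none of its bits released by time $m$ is caught. This proves (a).

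For (b), say that $b$ *fails* unless it is correctly announced by time $t_b+\Delta$. By Markov's inequality, the average failure probability is at most $1/20+D/\Delta\le1/10$. Over the bits of long pairs it is at most $3/10$.

Let $p_b(S)$ be the failure probability given $S$. Put $\psi(p)=1-h_2(\min\{p,1/2\})$, where $h_2$ is the binary entropy. This function is convex and nonincreasing, and $\psi(3/10)>1/10$.

If $b$ is caught, part (a) shows that the estimate available at time $t_b+\Delta$, completed arbitrarily if none was announced, is a function of $(C,O)$. The bits are independent given $S$, so Fano's inequality gives
$$
I_u\ge\mathbb E\sum_{b\text{ caught by }u}\psi(p_b(S)).
$$
A bit of a long pair with source $k$ and destination $i$ is caught exactly when
$$
x_k/v<t_b-u\le x_i/v-\Delta .
$$
This interval has length at least $s/(8v)-\Delta=\Delta$, so at least $\Delta$ sweeps catch the bit. Long pairs own at least $NT/3$ bits. Summing over $u$ and applying Jensen's inequality gives $\sum_uI_u\ge\Delta NT/30$. $\square$

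Call slot $m$ *active* in sweep $u$ if $2\le m-u\le16\Delta$. Before the active slots, $\mathcal R_{m-1}$ contains every node. After them, $\mathcal R_m$ is empty. Each slot is active in fewer than $16\Delta$ sweeps.

In an active slot, the inputs not covered by Lemma III.1(a) come from nodes outside $\mathcal R_{m-1}$. These nodes are at distance more than $v$ from every observed receiver. Both upper bounds rest on this gap.

## IV. Scheduling Hops Between Cells

Both achievability proofs use the same schedule. Let $4\le h\le\sqrt n/\log n$, and divide the square into $h\times h$ cells. By the Chernoff bound, w.h.p. and for all such $h$, no cell is empty and every row or column of cells contains at most $2n/h$ nodes.

In a *round*, each cell moves at most one bit from a prescribed node of that cell to a prescribed node of the same cell or an adjacent one.

**Lemma IV.1.** Suppose that any round can be performed in $\tau$ slots, with expected energy at most $\mathcal E$ per node regardless of the bits held. Suppose also that, for any fixed values of these bits, it fails with probability at most $n^{-2}$. Then
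$$
T^*(8h\tau)\ge\frac{h}{17\max\{\tau,\mathcal E/P\}},
$$
and the probability that any bit is in error tends to zero.

*Proof of Lemma IV.1:* Give each source one bit. Form a bipartite multigraph with one edge per bit, joining the row of its source to the column of its destination. The degrees are at most $2n/h$. By König's edge-coloring theorem, the bits can be given colors $c\in\{1,\dots,\lfloor2n/h\rfloor\}$ so that bits of one color have distinct source rows and distinct destination columns.

A bit of color $c$ is released at the start of step $c+1$. It travels first along its row and then along its column, according to the following timetable.

* It leaves column $x\in\{1,\dots,h\}$ in step $c+x$ when moving right, and in step $c+h+1-x$ when moving left.
* It leaves row $y\in\{1,\dots,h\}$ in step $c+h+y$ when moving up, and in step $c+2h+1-y$ when moving down.

The last move ends at the destination node. A bit whose source and destination share a cell makes one move, scheduled as a move to the right.

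The cell, the step and the direction determine the color, and hence the bit. A step therefore takes four rounds, and each bit spends at most $8h\tau$ slots in the network. There are at most $2n/h+2h\le4n/h$ steps.

Appending idle slots until $N=\lceil16(n/h)\max\{\tau,\mathcal E/P\}\rceil$ meets the power constraint and gives the stated throughput. To bound the error probability, consider each round with the bits it would carry if all earlier rounds were correct. A union bound gives at most $16/(hn)$, without any independence between rounds. $\square$

## V. Dense Networks Without Channel Knowledge

This section proves Theorem II.1. For the upper bound, we show that a short word describes the law of everything observed beyond the gap.

### A. Bounding Information by Description Length

Fix a sweep. Given $S$ and all bits, the inputs are functions of earlier outputs. At a fixed value of the outputs they are therefore fixed numbers, and the fading can be integrated out separately for each receiver. The joint density of all outputs is thus $\prod_{m,i}p_{i,m}$. Here $p_{i,m}$ is the conditional density of $Y_i[m]$ given the earlier outputs of node $i$, computed as if the realized inputs up to slot $m$ had been fixed in advance.

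**Lemma V.1.** Let $Q_\omega$ be probability densities for $O$, possibly depending on $C$, indexed by the words of a binary prefix-free code. If the word $\omega$ is chosen as any function of $S$ and the inputs, then
$$
I_u\le\mathbb E\left[\,|\omega|+\log\frac{\prod_m\prod_{i\in\mathcal R_m}p_{i,m}}{Q_\omega(O)}\right].
$$

*Proof of Lemma V.1:* By Kraft's inequality, $Q=\sum_\omega2^{-|\omega|}Q_\omega$ has total mass at most one. Hence $I_u$ is at most the expected divergence from $Q$ of the law of $O$ given $(W,C)$.

Consider the density $Q(O)\prod_m\prod_{i\notin\mathcal R_m}p_{i,m}$ on all outputs. Integrating out the unobserved outputs in reverse time order shows that its marginal on $O$ is $Q$. By data processing,
$$
I_u\le\mathbb E\log\frac{\prod_m\prod_{i\in\mathcal R_m}p_{i,m}}{Q(O)} .
$$
Finally, $Q\ge2^{-|\omega|}Q_\omega$ for every $\omega$. $\square$

The words will be built from Taylor coefficients.

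**Lemma V.2.** Let $F$ be analytic near a given closed polydisc in $\mathbb C^d$, $d\le3$, with $|F|\le M$ on it, and let $0<\delta<1$ be given. A word of length $O\bigl(\log^{d+1}((2+M)/\delta)\bigr)$ in a fixed prefix-free code determines $F$ within $\delta$ on the concentric polydisc of half the radii.

*Proof of Lemma V.2:* Rescale the radii to one. By Cauchy's estimates, all Taylor coefficients have modulus at most $M$. On the smaller polydisc, keeping the terms of degree less than $g$ in each variable causes an error of at most $d2^dM2^{-g}$. Take $g=O(\log((2+M)/\delta))$ and round the real and imaginary parts of the $g^d$ coefficients to multiples of $\delta/32$. Write $g$ and the resulting integers in a self-delimiting code. $\square$

Now fix an active slot $m$, and let $p_k$ denote the position of node $k$. For $\sigma=v,2v,4v,\dots$, consider the part of the unit square at distance between $\sigma$ and $2\sigma$ to the right of the line $x=(m-u-1)v$. Cover it with $O(1/\sigma)$ squares of side $\sigma/6$, called *tiles*. In total $O(1/v)=O(\Delta)$ tiles cover all nodes of $\mathcal R_m$.

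Take a tile with center $p_0$ and a node $k\notin\mathcal R_{m-1}$. Then $\varrho_k=|p_0-p_k|$ lies in $[\sigma,3]$. On the polydisc $|z_1|,|z_2|\le\sigma/6$,
$$
\left|\frac{\sum_{l=1}^2(p_{0,l}+z_l-p_{k,l})^2}{\varrho_k^2}-1\right|\le\frac{\sqrt2}{3}+\frac1{18}<\frac35 .
$$
The distance to $p_k$ therefore extends to an analytic function $r_k(z)$ with positive real part and
$$
\varrho_k/2\le|r_k(z)|\le2\varrho_k. \tag{2}
$$
The tile itself lies in the polydisc of half the radii.

Let $E_m=\sum_{m'}\sum_k|X_k[m']|^2$, where $m'$ ranges over the fading block containing $m$. Put $\Lambda_m=\log(n+E_m)$. We will prove in both fading models that
$$
I_u\le KL\Delta\sum_{m\text{ active}}\mathbb E\,\Lambda_m^4. \tag{3}
$$
This suffices for the upper bound. The average of $\mathbb E E_m$ over all slots is at most $LnP$, and $x\mapsto\log^4(n+x)$ is concave on $x\ge0$. Since each slot is active in fewer than $16\Delta$ sweeps, (1) and (3) give $T\le KL\Delta(\log n)^4$.

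### B. Rician Block Fading

In a block with no active slot, every observed density $p_{i,m}$ is determined by $C$ and earlier observations. We let $Q_\omega$ use these exact densities, at no cost.

Consider a block containing an active slot. The slots in which node $i$ is observed form an initial segment of the block. The product of its densities $p_{i,m}$ over that segment is a complex Gaussian density, with mean and covariance
$$
\mu_i(m)=\sqrt\kappa\sum_{k\ne i}r_{ik}^{-\alpha/2}e^{2\pi\mathrm jr_{ik}/\lambda}X_k[m],
$$
$$
\Sigma_i(m,m')=N_0\mathbf 1_{m=m'}+(1-\kappa)\sum_{k\ne i}r_{ik}^{-\alpha}X_k[m]\overline{X_k[m']}.
$$
For $m'\le m$, split each sum according to whether $k\in\mathcal R_{m-1}$. The terms with $k\in\mathcal R_{m-1}$ are known from $C,O_1,\dots,O_{m-1}$, by Lemma III.1(a).

The remaining sums are functions of the receiver's position, and there are at most $L+1$ of them for each active slot $m$. By (2), on the polydisc of each tile they are analytic and bounded by $Kv^{-\alpha}(n+E_m)$. Apply Lemma V.2 with $d=2$ and $\delta=n^{-4}$. Since $1/v\le Kn$, all these functions are described within $\delta$ by $O(L\Delta\Lambda_m^3)$ bits. Let $\omega$ be the concatenation of the descriptions over all active slots.

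Use the described values and the known terms to form a vector $\hat\mu_i$ and a Hermitian matrix, taking real parts on the diagonal. Add $2L\delta I$ to the matrix and call the result $\hat\Sigma_i$. Its leading submatrix through slot $m$ depends only on $\omega,C,O_1,\dots,O_{m-1}$, and so does the corresponding part of $\hat\mu_i$.

We can therefore define $Q_\omega$ slot by slot. It draws $Y_i[m]$ from the conditional law under $\mathcal{CN}(\hat\mu_i,\hat\Sigma_i)$ given the earlier outputs of $i$ in the block. If the leading submatrix is not positive definite, it uses a fixed density instead. This defines a probability density for every word.

For the word describing the realized inputs,
$$
\Sigma_i+L\delta I\preceq\hat\Sigma_i\preceq\Sigma_i+3L\delta I,\qquad\|\hat\mu_i-\mu_i\|^2\le L\delta^2 .
$$
For positive definite $A_1,A_2$ and any vectors $y_1,y_2$,
$$
(y_1+y_2)^*(A_1+A_2)^{-1}(y_1+y_2)\le y_1^*A_1^{-1}y_1+y_2^*A_2^{-1}y_2 .
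$$
Consequently, for every $y$,
$$
(y-\hat\mu_i)^*\hat\Sigma_i^{-1}(y-\hat\mu_i)\le(y-\mu_i)^*\Sigma_i^{-1}(y-\mu_i)+\delta .
$$
Since $\Sigma_i\succeq N_0I$, we also have $\ln(\det\hat\Sigma_i/\det\Sigma_i)\le3L^2\delta/N_0$. The logarithm of the ratio of the true density to the reference density is thus at most $K/n^2$ for each receiver, and at most $K$ for the whole block. Lemma V.1 now gives (3).

### C. Uniform Phases

The outputs are no longer conditionally Gaussian, so we describe their characteristic functions. Fix an active slot $m$, write $\Lambda=\Lambda_m$, and put $a_k=|X_k[m]|$ for $k\notin\mathcal R_{m-1}$. For a point $p$ of the network to the right of the cut, let $f_p$ be the density of
$$
Z+\sum_{k\notin\mathcal R_{m-1}}a_k|p-p_k|^{-\alpha/2}e^{\mathrm j\theta_k},
$$
where the phases are independent and uniform and $Z\sim\mathcal{CN}(0,N_0)$.

**Lemma V.3.** A word of length $O(\Delta\Lambda^4)$ in a prefix-free code determines probability densities $\hat f_p$ such that $f_p\le(1+1/n)\hat f_p$ everywhere, for all such $p$.

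*Proof of Lemma V.3:* The word begins with the integer $\rho=\lceil1+v^{-\alpha/2}\sum_ka_k\rceil$. Put $\varepsilon=(n\rho)^{-10}$, so that $\log(1/\varepsilon)=O(\Lambda)$. At a frequency of modulus $\xi$, the characteristic function of $f_p$ is
$$
e^{-N_0\xi^2/4}\prod_kJ_0\bigl(\xi a_k|p-p_k|^{-\alpha/2}\bigr),
$$
where $J_0$ is the Bessel function. On the real line, $|J_0|\le1$ and $|J_0'|\le1$.

Fix a tile. Order the numbers $\beta_k=a_k\varrho_k^{-\alpha/2}$ decreasingly and pad the list with zeros. All of them are at most $\rho$. Let $g=\lceil K_1\log(1/\varepsilon)\rceil$, with $K_1$ chosen below. Let $k_0$ be the first index among $1,1+g,1+2g,\dots$ for which
$$
\beta_{k_0}\le\varepsilon\quad\text{or}\quad\beta_{k_0+g}\ge\beta_{k_0}/2 .
$$
After each unsuccessful candidate the value is at least halved, so $k_0=O(\Lambda^2)$.

For each $k<k_0$, record the identity of the node and $a_k$ within $\varepsilon v^{\alpha/2}$. This takes $O(\Lambda^3)$ bits and determines the product of these factors within $n\varepsilon\xi$. Let $\Phi_p(\xi)$ be the product of the remaining factors.

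If $\beta_{k_0}\le\varepsilon$, record this fact. Then $|\Phi_p(\xi)-1|\le Kn\varepsilon\xi$ by (2).

Otherwise, record the power of two $\beta\in[\beta_{k_0},2\beta_{k_0})$, and put $c_0=2^{-\alpha/2-1}$. There are two frequency ranges.

* *High frequencies, $\xi\ge c_0/\beta$.* At least $g$ factors of $\Phi_p$ have argument at least $c_1=c_02^{-\alpha/2}/4$. Since $\sup_{x\ge c_1}|J_0(x)|<1$, a large enough $K_1$ gives $|\Phi_p(\xi)|\le\varepsilon$.
* *Low frequencies, $\xi\le c_0/\beta$.* For $z$ in the polydisc of the tile and complex $|\zeta|\le2c_0/\beta$, each number $\zeta a_kr_k(z)^{-\alpha/2}$ with $k\ge k_0$ has modulus at most one. On the unit disc, $|J_0-1|<1/3$. Hence $\sum_{k\ge k_0}\ln J_0(\zeta a_kr_k(z)^{-\alpha/2})$ is analytic in $(z,\zeta)$ and bounded by $n$. Lemma V.2 with $d=3$ describes it within $\varepsilon$ using $O(\Lambda^4)$ bits, which determines $\Phi_p(\xi)$ within $K\varepsilon$.

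Concatenate these records over the $O(\Delta)$ tiles. Two amplitude vectors with the same word have characteristic functions that differ by at most $Kn\varepsilon(1+\xi)e^{-N_0\xi^2/4}$. By Fourier inversion, their densities differ by at most $Kn\varepsilon$ everywhere.

For each word that can occur, fix one amplitude vector producing it, with densities $f'_p$. The signal has modulus at most $\rho$, so $f_p\le f'_p+\eta$, where
$$
\eta(y)=\min\Bigl\{Kn\varepsilon,\ (\pi N_0)^{-1}e^{-(|y|-\rho)_+^2/N_0}\Bigr\}.
$$
Using the first term for $|y|\le n\rho$ and the second elsewhere gives $\int\eta\le1/n$. Take $\hat f_p=(f'_p+\eta)/(1+\int\eta)$. $\square$

The density $p_{i,m}$ is the convolution of $f_{p_i}$ with the law of the signal from the other nodes of $\mathcal R_{m-1}$. By Lemma III.1(a), that law is determined by $C$ and earlier observations. Let $Q_\omega$ use the same convolution with $\hat f_{p_i}$ in active slots, and the exact densities otherwise. Convolution preserves the inequality of Lemma V.3. Each active slot therefore contributes at most $K\Delta\Lambda_m^4+n\log(1+1/n)$ in Lemma V.1. This proves (3), and with it the upper bound of Theorem II.1.

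### D. Achievability by Multihop

We implement the rounds of Section IV without channel knowledge. Color the cells periodically with $q^2$ colors, so that cells of one color are $q$ rows and columns apart, and activate one color at a time. A node holding $b\in\{0,1\}$ sends $\pm\gamma b$, with an independent random sign taken from the seed.

Put $A=\gamma(h/3)^{\alpha/2}$. The intended receiver is within distance $3/h$. In both models $\mathbb P(|G_{ik}|\ge1/2)\ge1/3$. In model (R), this follows by requiring that $|V_{ik}|\ge1/2$ and that $V_{ik}$ make an acute angle with the deterministic term. Thus, if $b=1$, the useful signal has modulus at least $A/2$ with probability at least $1/3$.

The random signs make the interfering terms uncorrelated. The $l$-th ring of active cells has at most $8l$ members, each at distance at least $lq/(2h)$ when $q\ge4$. The interference power is therefore at most $K\gamma^2h^\alpha q^{-2}\log n$.

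Take $\gamma^2=640N_0$ and $q=\lceil K\sqrt{\log n}\rceil$ with $K$ large. Interference and noise then have total power at most $A^2/320$, so their sum has modulus at least $A/4$ with probability at most $1/20$. Consequently, $|Y_i|\ge A/4$ has probability at most $1/20$ if $b=0$, and at least $1/4$ if $b=1$.

Repeat the transmission in $K\log n$ different fading blocks, and decide by comparing the frequency of this event with $3/20$. By Hoeffding's inequality, the round fails with probability at most $n^{-2}$. It can be run with $\tau=\lceil KL(\log n)^2\rceil$ and $\mathcal E\le K\log n$. Lemma IV.1 with $h=\lfloor D/(8\tau)\rfloor$ gives the lower bound of Theorem II.1. $\square$

## VI. Extended Networks With Known Phases

This section proves Theorem II.2.

### A. Power Transfer Across the Gap

We use the following inequality of Tropp [16, Theorem 1.5]. If $B_l$ are fixed $d_1\times d_2$ matrices and $\epsilon_l$ are independent uniform signs, then
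$$
\mathbb P\Bigl(\Bigl\|\sum_l\epsilon_lB_l\Bigr\|\ge t\Bigr)\le(d_1+d_2)e^{-t^2/(2w)},\qquad
w=\max\Bigl\{\Bigl\|\sum_lB_lB_l^*\Bigr\|,\Bigl\|\sum_lB_l^*B_l\Bigr\|\Bigr\}.
$$
A uniform phase is unchanged in law by an independent sign. The inequality therefore applies to a matrix with fixed moduli and independent uniform phases, with $w$ the largest row or column sum of squared moduli.

Since $D\le\sqrt n$, we have $v\ge1/336$. W.h.p. every unit square contains at most $K\log n$ nodes, and we assume this from now on.

Fix a slot. For $2\le c\le16\Delta$, let $H^{(c)}$ be the channel matrix restricted to transmitters with $x_k<(c-1)v$ and receivers with $x_i\ge cv$, with all other entries set to zero.

**Lemma VI.1.** Let $\alpha>3$. With probability at least $1-n^{-2\alpha-10}$ over the phases of the slot,
$$
\sum_c\|H^{(c)}X\|^2\le Kv^{2-\alpha}(\log n)^2\|X\|^2\qquad\text{for all }X\in\mathbb C^n. \tag{4}
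$$

*Proof of Lemma VI.1:* For $\sigma=v,2v,4v,\dots$, let $H^{(c,\sigma)}$ retain the entries with $\sigma\le r_{ik}<2\sigma$. A disc of radius $2\sigma$ contains at most $K\sigma^2\log n$ nodes, so $w\le K\sigma^{2-\alpha}\log n$. Tropp's inequality and a union bound give, with the stated probability,
$$
\|H^{(c,\sigma)}\|^2\le K\sigma^{2-\alpha}(\log n)^2\qquad\text{for all }c,\sigma .
$$
Column $k$ of $H^{(c,\sigma)}$ vanishes unless $x_k<cv<x_k+2\sigma$, which holds for at most $2\sigma/v$ values of $c$. Hence
$$
\sum_c\|H^{(c,\sigma)}X\|^2\le K\,\frac{\sigma^{3-\alpha}}{v}(\log n)^2\|X\|^2 .
$$
Take square roots and sum over $\sigma$ using the triangle inequality. Since $\alpha>3$, the series is dominated by its term $\sigma=v$. $\square$

By the chain rule, $I_u=\sum_mI(W;O_m\mid C,O_1,\dots,O_{m-1})$. The phases belong to $C$, so Lemma III.1(a) lets us subtract the signals of the nodes in $\mathcal R_{m-1}$. Inactive slots then contribute nothing. In an active slot, what remains is $H^{(m-u)}X[m]$ plus independent noise. The Gaussian maximum entropy bound limits the contribution of that slot to
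$$
\mathbb E\left[n\log\Bigl(1+\frac{\mathbb E[\|H^{(m-u)}X[m]\|^2\mid S]}{nN_0}\Bigr)\right]. \tag{5}
$$

Call a slot *good* if (4) holds, an event determined by $S$. For good slots, use $\ln(1+x)\le x$ and sum (5) over $u$ and $m$. By (4) and the power constraint, the total is at most
$$
Kv^{2-\alpha}(\log n)^2\,NnP .
$$

The other slots need a separate bound, because a scheme could concentrate its energy on them. There we use $\|H^{(c)}\|^2\le Kn^2$ and $\ln(1+x)\le\sqrt x$. By the Cauchy–Schwarz inequality, their total contribution is at most
$$
16\Delta N\cdot Kn\bigl(n^{-2\alpha-10}\cdot n^2P\bigr)^{1/2}=K\Delta N\sqrt P\,n^{-\alpha-3}.
$$
Substituting both estimates into (1) gives
$$
T\le K\,\frac{nPv^{2-\alpha}}{\Delta}(\log n)^2+K\sqrt P\,n^{-\alpha-3}\le KPn^{2-\alpha/2}D^{\alpha-3}(\log n)^2 .
$$
This is the upper bound of Theorem II.2.

### B. Beamforming From a Cluster

To meet this bound, a hop of length $\ell$ must cost energy about $\ell^{\alpha-2}$. This is the cost when all $\ell^2$ nodes of a cell know the bit and transmit coherently. The difficulty is to inform those nodes in a few slots and within the same energy budget. We start with the basic transmission. From now on $\alpha\ge4$ and $q=\lceil\log n\rceil$.

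**Lemma VI.2.** Divide the network into cells of side $y$. In each participating cell $\Gamma$, let a set $\mathcal A_\Gamma\subseteq\Gamma$ of between $M$ and $4M$ nodes hold a common bit. Let $\mathcal T_\Gamma$ be a set of at most $\nu$ target nodes, each within distance $6y$ of all nodes of $\mathcal A_\Gamma$. Assume that either

(i) $\nu=1$, or

(ii) $M\ge\nu(\log n)^3$, and every target is at distance at least $y$ from $\mathcal A_\Gamma$.

Then all bits reach their targets in $q^2$ slots, with failure probability at most $n^{-3}$ and expected energy at most $K\nu y^\alpha(\log n)^2/M^2$ per node.

*Proof of Lemma VI.2:* A target belonging to $\mathcal A_\Gamma$ needs no transmission. Activate the cells according to a periodic coloring with $q^2$ colors. Write the bit as $b_\Gamma=\pm1$, and let $k\in\mathcal A_\Gamma$ send
$$
X_k=\gamma\,b_\Gamma\sum_{i\in\mathcal T_\Gamma}e^{-\mathrm j\theta_{ik}} .
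$$
Choose $\gamma$ so that $A=\gamma M(6y)^{-\alpha/2}$ satisfies $A^2=N_0(\log n)^2$. The expected energy is at most $\nu\gamma^2$, as required.

A target $i\in\mathcal T_\Gamma$ is not a target of any other active cell. It receives
$$
Y_i=\gamma\,b_\Gamma\sum_{k\in\mathcal A_\Gamma}r_{ik}^{-\alpha/2}+\sum_kc_ke^{\mathrm j\theta_{ik}}+Z_i .
$$
The first term is real, with modulus at least $A$. For a transmitter $k$ in an active cell $\Gamma'$,
$$
c_k=\gamma\,b_{\Gamma'}\,r_{ik}^{-\alpha/2}\sum_{i'\in\mathcal T_{\Gamma'}\setminus\{i\}}e^{-\mathrm j\theta_{i'k}} .
$$
These coefficients are independent of the phases $\theta_{ik}$ of receiver $i$. The $l$-th ring of other active cells has at most $8l$ members, each at distance at least $lqy/2$ from $i$.

In case (i), the coefficients from the target's own cell vanish, and
$$
\sum_k|c_k|^2\le K\gamma^2My^{-\alpha}q^{-\alpha}\le KA^2/(\log n)^2 .
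$$
In case (ii), Hoeffding's inequality shows that, except with probability $n^{-10}$, every sum of phases in the definition of $c_k$ has squared modulus at most $K\nu\log n$. Then
$$
\sum_k|c_k|^2\le K\gamma^2My^{-\alpha}\nu\log n\le KA^2/(\log n)^2 .
$$

Condition on the coefficients. By Hoeffding's inequality and the Gaussian tail bound, the real parts of the interference and the noise both have modulus less than $A/2$, except with probability $e^{-(\log n)^2/K}$. The sign of $\operatorname{Re}Y_i$ then equals $b_\Gamma$. A union bound over the targets completes the proof. $\square$

### C. The Hierarchical Beamforming Scheme

Let $h$ be a multiple of 4 with $\ell=\sqrt n/h\ge\log n$. We implement a round for cells of side $\ell$. Set
$$
\chi_0=\begin{cases}4,&\alpha>4,\\ 2^{\lceil\sqrt{\log n}\rceil},&\alpha=4,\end{cases}
\qquad y_0=\chi_0^2(\log n)^4 .
$$
Starting from side $\ell$, divide each cell of side $y\ge y_0$ into $\chi\times\chi$ subcells, where $\chi$ is the largest power of two not exceeding
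$$
\max\Bigl\{\chi_0,\ \min\bigl\{(\ell/y)^{(\alpha-4)/6},\,y^{1/4}\bigr\}\Bigr\}.
$$
Stop when the side is less than $y_0$. This produces levels with sides $\ell_0<\dots<\ell_J=\ell$. Checking the cases $\chi=\chi_0$ and $\chi>\chi_0$ shows that every subdivision satisfies
$$
\chi^6y^{\alpha-4}\le\chi_0^6\ell^{\alpha-4},\qquad\tfrac12(y/\chi)^2\ge\chi^2(\log n)^3. \tag{6}
$$
In particular, all sides are at least $\log n$. By the Chernoff bound, w.h.p. every cell of side $y$ contains between $y^2/2$ and $2y^2$ nodes, simultaneously for all levels and all choices of $h$.

The number of levels is small. If $\alpha=4$, then $J\le\sqrt{\log n}$. If $\alpha>4$, put
$$
z=\min\Bigl\{\tfrac{\alpha-4}{6}\log(\ell/y),\ \tfrac14\log y\Bigr\}.
$$
Then $\log\chi\ge\max\{2,z-1\}\ge z/2$. Each subdivision therefore either multiplies $\log(\ell/y)$ by at least $1+(\alpha-4)/12$, or multiplies $\log y$ by at most $7/8$. Both quantities are monotone, and after the first subdivision they lie in $[1,\log n]$. Hence $J=O(\log\log n)$.

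At each level, number the cells of every row from zero. Pair cell $4a$ with cell $4a+2$, and cell $4a+1$ with cell $4a+3$. Points of two *partner* cells of side $y$ are at distance between $y$ and $\sqrt{10}\,y$. Below the top level, partners have the same parent.

We construct a procedure $\mathsf B_j$ for the following task. In every cell of level $j$, at most one node holds a bit, and this bit must reach all nodes of the partner cell. All cells work in parallel.

The procedure $\mathsf B_0$ serves the at most $2y_0^2$ targets one after another, using Lemma VI.2(i) with $M=1$. For $j\ge1$, write $\chi=\ell_j/\ell_{j-1}$. The procedure $\mathsf B_j$ has three phases.

**Phase 1: Forming an Array.** Run $\mathsf B_{j-1}$. In each participating cell of level $j$, all nodes of one subcell now hold the bit.

**Phase 2: Beamforming.** That subcell sends the bit to one node in each of the $\chi^2$ subcells of the partner cell. Use Lemma VI.2(ii) with $y=\ell_j$, $M=\ell_{j-1}^2/2$ and $\nu=\chi^2$. The second inequality in (6) verifies the condition on $M$. By the first, the energy per node is at most
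$$
K\chi^6\ell_j^{\alpha-4}(\log n)^2\le K\chi_0^6\ell^{\alpha-4}(\log n)^2 .
$$

**Phase 3: Spreading.** Run $\mathsf B_{j-1}$ from all these nodes. Taking partners permutes the subcells, so every node of the level-$j$ partner cell receives the bit.

The duration $\tau_j$ and the energy per node $\mathcal E_j$ of $\mathsf B_j$ satisfy
$$
\tau_0\le2y_0^2q^2,\qquad\tau_j\le2\tau_{j-1}+q^2,
$$
$$
\mathcal E_0\le Ky_0^{\alpha+2}(\log n)^2,\qquad\mathcal E_j\le2\mathcal E_{j-1}+K\chi_0^6\ell^{\alpha-4}(\log n)^2 .
$$

To perform a round, run $\mathsf B_J$. Then let each informed cell beamform to the prescribed receiver, using Lemma VI.2(i) with $y=\ell$ and $M=\ell^2/2$. That receiver is within distance $\sqrt{20}\,\ell<6\ell$ of the whole cell. This last transmission costs $q^2$ slots and energy $K\ell^{\alpha-4}(\log n)^2$ per node.

Solving the recursions, a round can be run with
$$
\tau=\varphi_0,\qquad\mathcal E\le\varphi_0\,\ell^{\alpha-4}.
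$$
Here $\varphi_0\ge\log n$ is an integer independent of $h$, of size $(\log n)^{O(1)}$ for $\alpha>4$ and $2^{O(\sqrt{\log n})}$ for $\alpha=4$. The round invokes Lemma VI.2 at most $\varphi_0\le n$ times. Applying the union bound to the error-free execution, it fails with probability at most $n^{-2}$.

Finally, let $32\varphi_0\le D\le\sqrt n$, and take for $h$ the largest multiple of 4 not exceeding $D/(8\varphi_0)$. Then $h\ge D/(16\varphi_0)$ and $\ell\ge\log n$. Lemma IV.1 gives
$$
T^*(D)\ge\frac{\min\{h,\;Ph\,\ell^{4-\alpha}\}}{17\varphi_0}
=\frac{\min\{h,\;Pn^{2-\alpha/2}h^{\alpha-3}\}}{17\varphi_0}.
$$
Absorbing the powers of $\varphi_0$ into $\varphi$ completes the proof of Theorem II.2. $\square$

## VII. Conclusion

A trade-off between throughput and delay persists under arbitrary coding and cooperation. In dense networks without fading, or with unknown fading of bounded coherence time, multihop already attains it up to polylogarithmic factors. In extended networks with $\alpha\ge4$, the optimal curve lies polynomially above that of long-hop multihop when the delay is polynomially smaller than $\sqrt n$, and hierarchical beamforming attains it.

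Two cases remain open. For extended networks with $\alpha<4$, we do not determine the whole curve. For dense networks with known random phases, the channel across the gap can carry nearly linear throughput, so the moving cut gives no useful bound. In particular, the least delay at the nearly linear throughputs considered in [4] is not determined here.
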